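\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lin}{\mathrm{lin}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The exponent $1+2/n$ for Klein--Gordon equations]
{The exponent $1+2/n$ for semilinear Klein--Gordon equations in dimensions four and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimensions $n$ in which every Klein--Gordon system with a power type
nonlinearity of order $p>1+2/n$ has global solutions for small, smooth, compactly supported
data. They are exactly $n\le4$. In dimension four we prove global existence, decay at the free
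rate and scattering for all $p>3/2$. For each $n\ge5$ we construct systems with $p>1+2/n$ whose
solutions blow up for arbitrarily small data. The obstruction is radiation emitted from the
zeros of the asymptotic profile on hyperbolic space. We also show that the same radiation
destroys the perturbative decay estimate for the nonlinearity $\pm|u|^{p-1}u$ in every
dimension $n\ge5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Inside the light cone, a free Klein--Gordon wave on $\R^{1+n}$ is asymptotic to an oscillating
factor of size $t^{-n/2}$ times a profile defined on hyperbolic space $\Hy^n$. A nonlinearity
of order $p$ therefore acts like a potential of size $t^{-n(p-1)/2}$, which is integrable in
time when $p>1+2/n$. This paper decides in which dimensions that heuristic is correct. We show
that it is correct for $n=4$, that it fails for all $n\ge5$, and that the mechanism behind the
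failure is already present for pure powers.

With $\Box=\pa_t^2-\Delta$, we study the Cauchy problem
\begin{equation}\label{kg}
(\Box+1)u=F(u),\qquad u(0)=u_0,\quad \pa_tu(0)=u_1,
\end{equation}
for $u:[0,\infty)\times\R^n\to\R^N$. Let $p>1$. We call a map $G$ between Euclidean spaces a
\emph{symbol of order $p$} if $G(0)=0$, $G$ is smooth away from the origin, and
\begin{equation}\label{symb}
|\pa^\alpha G(z)|\le C_\alpha|z|^{p-|\alpha|},\qquad z\ne0,
\end{equation}
for all $\alpha$. We say that $F$ is of \emph{power type $p$} if it is a finite sum of terms
$G(\ell u)$, with $G$ a symbol of order $p$ and $\ell$ a linear map. This covers
$\lambda|u|^{p-1}u$ and $\lambda|u|^p$, for real or complex $u$ and $\lambda$, and the coupled
systems built from them.

The low energy scattering theory for \eqref{kg} was developed by Strauss \cite{St}, for $p$
above the positive root of $np^2-(n+2)p-2=0$. Scattering fails in general for $p\le1+2/n$; see
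Glassey \cite{Gl} and Matsumura \cite{Ma}. Lindblad and Sogge \cite{LS} proved small data
global existence for all $p>1+2/n$ when $n\le3$, and pointwise decay was obtained by a
hyperboloidal method by Georgiev and Lucente \cite{GL}. Keel and Tao \cite{KT} constructed
nonlinearities, depending also on $\pa_tu$, for which small solutions blow up when
$p\le1+2/n$. To our knowledge, the question of blow-up above this exponent in high dimensions
goes back to their paper.

For data in weighted Sobolev spaces, Hayashi and Naumkin constructed the scattering operator
for $p>1+2/n$ when $n=1,2$ in \cite{HN2}, and for $p>1+4/(n+2)$ when $n\ge3$ in \cite{HN1}.
The remaining range $5/3<p\le9/5$ in dimension three was treated very recently by Sasaki
\cite{Sa}. In dimension four, these results leave open the range $3/2<p\le5/3$. Our first
theorem covers it. We write $u^\lin$ for the free solution with data $(u_0,u_1)$.

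\begin{thm}\label{thm1}
Let $n\le4$, $p>1+2/n$, $R>0$, and let $F$ be of power type $p$. There are $\ep_0,C>0$ with the
following property. If $u_0,u_1$ are supported in $\{|x|\le R\}$ and
$\ep=\|u_0\|_{H^3}+\|u_1\|_{H^2}\le\ep_0$, then \eqref{kg} has a global solution
$u\in C_tH^3\cap C^1_tH^2$, and
\begin{align}
\|u(t)\|_{L^\infty}&\le C\ep(1+t)^{-n/2},\label{dec1}\\
\|u(t)-u^\lin(t)\|_{L^\infty}&\le C\ep^p(1+t)^{-n/2}.\label{dec2}
\end{align}
Moreover, $u$ scatters to a free solution in $H^3\times H^2$.
\end{thm}

The proof uses Klainerman's energy estimates on hyperboloids \cite{Kl}. Although $F$ is not
$C^2$ when $p<2$, it can be differentiated twice along a Lorentz boost, by an integration by
parts of the kind found in Ka{\l}amajska--Peszek \cite{KP}. Sasaki \cite{Sa} uses this device
in dimension three. Our version requires exactly $p>3/2$. For $n=4$, two derivatives just fail
to give a pointwise bound, and we show that the loss is only logarithmic in the time at which
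a wave is produced.

One might expect the restriction $n\le4$ to be an artifact of this method. It is not. Let
\[
p_n=\frac12+\sqrt{\frac14+\frac4{n+2}}
\]
be the positive root of $(n+2)p(p-1)=4$. Then $p_n>1+2/n$ if and only if $(n+2)^2<2n^2$, that
is, if and only if $n\ge5$.

\begin{thm}\label{thm2}
Let $n\ge5$ and $1<p<p_n$. There exist a nonlinearity $F:\R^{21}\to\R^{21}$ of power type $p$
and a sequence of radial data, tending to zero in $C_0^\infty(\{|x|<1\})$, such that for none
of these data does \eqref{kg} have a solution in $C([0,\infty);H^1)\cap C^1([0,\infty);L^2)$.
\end{thm}

Together, the two theorems give the following dichotomy.

\begin{coro}
Global existence for small $C_0^\infty$ data with fixed support holds for every $p>1+2/n$ and
every nonlinearity of power type $p$ if and only if $n\le4$.
\end{coro}

The mechanism is easy to describe in the coordinates $t=\rho\cosh r$, $|x|=\rho\sinh r$.
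Suppose that the profile of a free wave vanishes on the sphere $\cosh r=3$ in $\Hy^n$. Within
unit distance of the corresponding cone, the wave has size $\rho^{-n/2-1}$. The nonlinearity
there has size $\rho^{-\beta}$, where
\[
\beta=p(n+2)/2,
\]
and it varies on the unit scale. On this cone the third harmonic $e^{3i\rho}$ equals $e^{it}$,
so the cone emits waves that are at rest. Those emitted at time $T$ keep their size
$T^{-\beta}$ until time $T^2$. They violate the free decay rate if $\beta<n$, and they act as
a long range potential if $\beta(p-1)<2$, which is the condition $p<p_n$. Resonances between
harmonics and a localized \emph{coefficient} are known in one dimension from the work of
Lindblad--Soffer \cite{LSo} and Lindblad--L\"uhrmann--Soffer \cite{LLS}. Here the zero set of
the profile takes the place of the coefficient.

The nonlinearity in Theorem \ref{thm2} is built for the purpose. The emission itself, however,
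also occurs for pure powers.

\begin{thm}\label{thm3}
Let $n\ge5$ and $1+2/n<p<2n/(n+2)$. There is a real radial free solution $u^\lin$ with
$C_0^\infty$ data such that the solution of $(\Box+1)v=|u^\lin|^{p-1}u^\lin$ with zero data
satisfies
\begin{equation}\label{low}
\frac1S\int_S^{2S}\|v(t)\|_{L^\infty}\,dt\ge cS^{-\beta/2}
\end{equation}
for some $c>0$ and all large $S$. Consequently, for $F(u)=\pm|u|^{p-1}u$, there is no constant
$C$ such that \eqref{dec2} holds for all small multiples of these data.
\end{thm}

\noindent{\bf Remark.} By homogeneity, Theorem \ref{thm3} shows that even \eqref{dec1} fails
for arbitrarily small solutions of the system $(\Box+1)u=0$, $(\Box+1)v=|u|^{p-1}u$. For the
scalar equation we disprove \eqref{dec2} only. We do not show that \eqref{dec1}, or scattering
in the energy space, fails for it.

\subsubsection*{Outline} Theorem \ref{thm1} is proved in \S\ref{s2}. In \S\ref{s3} we describe
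a family of free waves through their profiles on $\Hy^n$. These are used in \S\ref{s4} to prove
Theorem \ref{thm2}, and in \S\ref{s5} to prove Theorem \ref{thm3}. The Appendix contains a
dispersive estimate needed in \S\ref{s2}. Throughout, $\omega=(1+|\xi|^2)^{1/2}$, and the same
letter denotes the corresponding Fourier multiplier.

\section{Global existence and decay for $n\le4$}\label{s2}

In this section we prove Theorem \ref{thm1}. Let $\Gamma$ denote any of the vector fields
$\pa_t$, $\pa_j$, $L_j=x_j\pa_t+t\pa_j$. They are divergence free and commute with $\Box$. Set
\[
\|f\|_\Gamma=\sum_{|I|\le2}\|\Gamma^If\|_{L^2(\R^{1+n})},\qquad
\mathcal K=\{(t,x):|x|\le t-1\}.
\]
We need one nonlinear estimate and one linear estimate.

\begin{lem}[Nonlinear estimate]\label{nl}
Let $F$ be of power type $p>3/2$. If $u\in H^2\cap L^\infty(\R^{1+n})$ has compact support,
then
\[
\|F(u)\|_\Gamma\lesssim\|u\|_{L^\infty}^{p-1}\|u\|_\Gamma .
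\]
The same holds on $\R^n$ with the $H^2$ norm in place of $\|\cdot\|_\Gamma$.
\end{lem}

\begin{proof}
By mollification and weak lower semicontinuity, it suffices to estimate $G(z)$, where $G$ is a
symbol of order $p$ and $z\in C_0^\infty$. Put $M=\|z\|_{L^\infty}$ and $q=\min(p,2)$. For
$\delta>0$ let $\Psi(s)=\int_0^s(\sigma^2+\delta^2)^{q-2}d\sigma$. Since $q>3/2$,
\[
|\Psi(s)|\le\frac{|s|^{2q-3}}{2q-3}
\lesssim(s^2+\delta^2)^{\frac{q-2}2}(s^2+\delta^2)^{\frac{q-1}2}.
\]
For each component $z_i$, integration by parts gives
\[
\int(z_i^2+\delta^2)^{q-2}(\Gamma z_i)^4=-3\int\Psi(z_i)(\Gamma z_i)^2\,\Gamma^2z_i .
\]
By the Cauchy--Schwarz inequality it follows that
\begin{equation}\label{gn}
\int(z_i^2+\delta^2)^{q-2}(\Gamma z_i)^4\lesssim(M+\delta)^{2q-2}\|\Gamma^2z_i\|_{L^2}^2 .
\end{equation}

Let $G_\delta$ be $G$ multiplied by a smooth cutoff to $|z|\ge\delta$, equal to one for
$|z|\ge2\delta$. For $|z|\le M$ and every $i$ we have
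\[
|G_\delta'(z)|\lesssim M^{p-1},\qquad
|G_\delta''(z)|\lesssim M^{p-q}(z_i^2+\delta^2)^{(q-2)/2}.
\]
Now $\Gamma\Gamma'G_\delta(z)=G_\delta'(z)\Gamma\Gamma'z+G_\delta''(z)(\Gamma z,\Gamma'z)$, and
$|\Gamma z||\Gamma'z|\le\sum_i(|\Gamma z_i|^2+|\Gamma'z_i|^2)$. Hence \eqref{gn} yields
$\|G_\delta(z)\|_\Gamma\lesssim(M+\delta)^{p-1}\|z\|_\Gamma$, and we let $\delta\to0$. The
proof on $\R^n$ is identical.
\end{proof}

Let $Ef$ denote the forward solution of $(\Box+1)h=f$.

\begin{lem}[Linear estimate]\label{linest}
Let $n\le4$ and $T\ge1$. Let $f\in H^2(\R^{1+n})$ be supported in
$\mathcal K\cap\{T\le t\le4T\}$, and put $h=Ef$ and $M=T^{1/2}\|f\|_\Gamma$. Then, for $t\ge1$,
\begin{gather}
\sum_{|I|\le2}\bigl(\|\Gamma^Ih(t)\|_{H^1}+\|\pa_t\Gamma^Ih(t)\|_{L^2}\bigr)\lesssim M,
\label{en}\\
\|h(t)\|_{L^\infty}\lesssim t^{-n/2}M\log(2T).\label{pt}
\end{gather}
\end{lem}

\begin{proof}
By density we may take $f$ smooth. Then \eqref{en} is the energy inequality, and $h$ is
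supported in $\mathcal K$. The energy flux density of a function $g$ through the hyperboloid
$H_\rho=\{t=(\rho^2+|x|^2)^{1/2}\}$ is $|g|^2+\sum_j|L_jg/t|^2+(\rho/t)^2|\pa_tg|^2$. The
energy identity below $H_\rho$, together with \eqref{en}, therefore gives
\begin{equation}\label{flux}
\int_{H_\rho}\Bigl(|\Gamma^Ih|^2+\sum_jt^{-2}|L_j\Gamma^Ih|^2\Bigr)dx\lesssim M^2,
\qquad|I|\le2 .
\end{equation}

Fix $(t,x)\in\mathcal K\cap H_\rho$. For $|y|<1/2$ put
\[
\tau(y)=(\rho^2+|x+ty|^2)^{1/2}\in[t/2,3t/2],\qquad \tilde h(y)=h(\tau(y),x+ty).
\]
Then $\pa_{y_j}$ corresponds to $(t/\tau)L_j$, and all $y$-derivatives of $t/\tau$ are
bounded. By \eqref{flux},
\[
\|\tilde h\|_{H^2}\lesssim t^{-n/2}M,\qquad\|\tilde h\|_{H^3}\lesssim t^{1-n/2}M .
\]
For $n\le3$, Sobolev's inequality gives \eqref{pt}. For $n=4$, we localize $\tilde h$ and
split it at frequency $t$, as in Brezis--Gallouet \cite{BG}. This gives
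$|h(t,x)|\lesssim t^{-2}M(\log2t)^{1/2}$, which proves \eqref{pt} for $t\le4T$.

For $t\ge4T$, $h$ agrees with a free solution
\[
\bar h=\sum_\pm\omega^{-3}e^{\pm it\omega}\phi_\pm,\qquad
\phi_\pm=\tfrac12\bigl(\omega^3\bar h\mp i\omega^2\pa_t\bar h\bigr)\big|_{t=0}.
\]
Put $a_\pm=\omega^{-2}\hat\phi_\pm$. The energy norm of $\bar h$ is comparable to
$\sum_\pm\|a_\pm\|_{L^2}$, and $\pa_t$, $L_j$ act on $a_\pm$ as $\pm i\omega$,
$\mp\omega\pa_{\xi_j}$. So \eqref{en} implies $\|\omega^2a_\pm\|_{H^2}\lesssim M$, that is,
\[
\|(1+|x|^2)\phi_\pm\|_{L^2}\lesssim M.
\]
Since $n=4$, the Cauchy--Schwarz inequality gives
$\|\phi_\pm\|_{L^1(|x|\le9T)}\lesssim M(\log2T)^{1/2}$. The data of $\bar h$ at $t=0$ are
supported in $|x|\le8T$, and the kernel of $\omega^3$ decays rapidly away from the origin.
Hence $\|\phi_\pm\|_{L^1(|x|\ge9T)}\lesssim M$. Now \eqref{pt} follows from Lemma \ref{disp}.
\end{proof}

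\begin{proof}[Proof of Theorem \ref{thm1}]
Note that $p>3/2$ and that $a=n(p-1)/2>1$. We translate time so that the data are given at
$t_0=R+2$. Let $X$ be the space of functions supported in $\mathcal K\cap\{t\ge t_0\}$ for
which
\[
\|h\|_X=\|t^{n/2}h\|_{L^\infty}+\sum_{|I|\le2}\|\Gamma^Ih\|_{L^\infty_tL^2_x}<\infty .
\]
Take a smooth dyadic partition of unity $\sum_T\chi_T(t)=1$ on $t\ge2$, with $\chi_T$ supported
in $[T,4T]$. Take also cutoffs $\tilde\chi_T$ supported in $[T/2,8T]$ and equal to one on
$[T,4T]$. On $\mathcal K$, the functions $\Gamma^I\chi_T$ and $\Gamma^I\tilde\chi_T$ are
bounded uniformly in $T$. By Lemma \ref{nl},
\[
\|\chi_TF(h)\|_\Gamma\lesssim\|F(\tilde\chi_Th)\|_\Gamma\lesssim T^{1/2-a}\|h\|_X^p .
\]
Lemma \ref{linest} then gives
\begin{equation}\label{map}
\|EF(h)\|_X\lesssim\sum_TT^{1-a}\log(2T)\,\|h\|_X^p\lesssim\|h\|_X^p .
\end{equation}
Since $t^{-a}$ is integrable, the energy inequality also gives
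\begin{equation}\label{contr}
\|EF(h)-EF(h')\|_{L^\infty_tL^2_x}\lesssim
(\|h\|_X+\|h'\|_X)^{p-1}\|h-h'\|_{L^\infty_tL^2_x}.
\end{equation}

By Lemma \ref{nl} on $\R^n$ and the embedding $H^3\subset L^\infty$, a contraction argument in
the $L^\infty_tL^2_x$ metric produces a solution $u\in C_tH^3\cap C^1_tH^2$ on $[t_0,t_0+1]$
for small $\ep$. It is supported in $\mathcal K$. Using the equation for the higher time
derivatives, we see that $u-u^\lin$ is $O(\ep^p)$ in $H^3((t_0,t_0+1)\times\R^n)$.

Let $\theta(t)$ be smooth, with $\theta=0$ for $t\le t_0+1/4$ and $\theta=1$ for
$t\ge t_0+3/4$. The function
\[
g=\theta F(u)-F(\theta u)+[\Box,\theta](u-u^\lin)
\]
is supported in $t_0+1/4\le t\le t_0+3/4$, and $\|g\|_\Gamma\lesssim\ep^p$ by Lemma \ref{nl}.
For $t\le t_0+1$, the function $h=\theta u$ solves
\begin{equation}\label{fix}
h=\theta u^\lin+Eg+EF(h).
\end{equation}
Since $\theta u^\lin=E([\Box,\theta]u^\lin)$, Lemma \ref{linest} shows that
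$\|\theta u^\lin\|_X\lesssim\ep$ and $\|Eg\|_X\lesssim\ep^p$.

Closed balls of $X$ are complete in the $L^\infty_tL^2_x$ metric. By \eqref{map} and
\eqref{contr}, equation \eqref{fix} therefore has a global solution with $\|h\|_X\lesssim\ep$
and $\|h-\theta u^\lin\|_X\lesssim\ep^p$. By uniqueness of bounded solutions, $h=\theta u$ for
$t\le t_0+1$. Thus $h$ continues $u$ to a global solution satisfying \eqref{dec1} and
\eqref{dec2}. Finally, $\|F(u(t))\|_{H^2}\lesssim\ep^pt^{-a}$ is integrable. This gives both
the stated regularity and scattering in $H^3\times H^2$.
\end{proof}

\section{Free waves and their profiles on hyperbolic space}\label{s3}

In this section we construct free waves with compactly supported data whose profiles have
prescribed zeros. Inside the light cone we write $t=\rho\cosh r$ and $|x|=\rho\sinh r$, so that
$r$ is the distance to the origin of $\Hy^n$. Then
\begin{equation}\label{conj}
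\rho^{n/2}(\Box+1)\rho^{-n/2}=\pa_\rho^2+1+\rho^{-2}\mathcal A,\qquad
\mathcal A=-\Delta_{\Hy^n}-\tfrac{n(n-2)}4 .
\end{equation}
We put $\vartheta=\rho+\pi n/4$, and define $r_*$ by $\cosh r_*=3$, so that
$\sinh r_*=\sqrt8$.

Fix a real radial function $b\in C_0^\infty(\{|x|<1\})$ such that
\begin{equation}\label{b}
\hat b>0,\qquad|\pa^\alpha\hat b|\le C_\alpha\hat b\quad\text{for all }\alpha .
\end{equation}
For instance, take $b=b_1b_2$, where $b_1\in C_0^\infty(\{|x|<1\})$ is radial and nonzero with
$\hat b_1\ge0$, and $\hat b_2=e^{-\omega}$. Write $B(r)$ for the value of $\hat b$ at
$|\xi|=\sinh r$. For a real polynomial $Q$, set
\[
U_Q(t,x)=(2\pi)^{-n/2}\int e^{i(t\omega+x\cdot\xi)}Q(\omega)\hat b(\xi)\,\frac{d\xi}\omega .
\]
If $Q$ is odd, the data of $\operatorname{Re}U_Q$ belong to $C_0^\infty(\{|x|<1\})$. If $Q$ is
even, the same is true of $\operatorname{Im}U_Q$.

We use the following result of H\"ormander \cite[Theorem 7.2.5]{Ho}. If $\phi$ is a Schwartz
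function, then for $t\ge0$ the wave $e^{it\omega}\phi$ is the sum of a Schwartz function on
$\R^{1+n}$ and of $e^{i\rho}$ times a polyhomogeneous symbol in $(t,x)$ of order $-n/2$
supported in the light cone. The leading term is the one given by stationary phase.

\begin{lem}[Asymptotic expansion]\label{asym}
For every $J$ and all $\rho\ge1$,
\begin{equation}\label{exp}
U_Q=\rho^{-n/2}e^{i\vartheta}\sum_{j<J}\rho^{-j}\psi_j(r)+O(t^{-n/2-J}),
\end{equation}
where
\begin{equation}\label{rec}
\psi_0=Q(\cosh r)B(r),\qquad 2i(j+1)\psi_{j+1}=\bigl(\mathcal A+j(j+1)\bigr)\psi_j .
\end{equation}
Each $\psi_j/B$ is smooth on $\Hy^n$, and it and each of its derivatives are $O(e^{Cr})$ for
some $C$. For every $\epsilon>0$, $U_Q$ is rapidly decreasing in the part of $\{t\ge0\}$
outside $\{\rho\ge1,\ e^r\le\rho^\epsilon\}$.
\end{lem}

\begin{proof}
The expansion is the result just quoted, and the recursion follows by inserting it in
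\eqref{conj}. The bounds on $\psi_j/B$ follow from \eqref{b} and \eqref{rec}. The last
assertion holds because each homogeneous term of the symbol vanishes to infinite order on the
light cone.
\end{proof}

\section{Small data blow-up for $n\ge5$}\label{s4}

In this section we prove Theorem \ref{thm2}. Since $p<p_n$, we may fix $0<\eta<1/8$ with
\begin{equation}\label{eta}
\beta(p-1)<2-2\eta .
\end{equation}
We first work with nonlinearities that depend on a large parameter $T$. At the end we combine
a sequence of them into a single nonlinearity. Implicit constants do not depend on $T$.

Let $P$ be the Taylor polynomial of degree $2n-1$ of the square root at the point $9$. The
derivative of order $2n$ of the square root is negative, so $P(\omega^2)\ge\omega$. With
$s=\omega^2-9$, define $z=(z_1,z_2,z_3)$ by
\[
z_k=\operatorname{Re}U_{\omega s^k}+i\operatorname{Im}U_{P(\omega^2)s^k}
=U_{Q_k^+}+\overline{U_{Q_k^-}},\qquad
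Q_k^\pm=\tfrac12\bigl(\omega\pm P(\omega^2)\bigr)s^k .
\]
This is a radial, $\C^3$-valued free wave with data in $C_0^\infty(\{|x|<1\})$.

Put $\zeta=\rho(r-r_*)$. The polynomial $Q_k^-$ vanishes to order at least $2n$ at $\omega=3$.
By \eqref{rec}, its $j$-th profile vanishes to order at least $2n-2j$ at $r_*$. The polynomial
$Q_k^+$ vanishes to order exactly $k$. So, for bounded $\zeta$, Lemma \ref{asym} gives
\begin{equation}\label{near}
z=\rho^{-n/2-1}e^{i\vartheta}Y(\zeta,1/\rho)+O(\rho^{-3n/2}),\qquad
Y(\zeta,0)=(\alpha\zeta+i\kappa_1,\ i\kappa_2,\ 0).
\end{equation}
Here $Y$ is smooth, the constants $\alpha,\kappa_1,\kappa_2$ are real, and
$\alpha\kappa_2\ne0$.

Choose $0\le\phi\in C_0^\infty(\C^3\setminus0)$, invariant under multiplication by
$e^{i\theta}$, positive on the circle $\{e^{i\theta}Y(0,0)\}$, and supported in a sufficiently
small neighborhood of that circle. With $C_1=1+|\kappa_1/\kappa_2|$, we may assume that on the
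support of $\phi$
\begin{equation}\label{supp}
z_2\ne0,\qquad|z_1|\le C_1|z_2|,\qquad|z_3|\le|z_2|/(4C_1).
\end{equation}
Let $\Phi(z)=\phi(z)z_2^3$ and
\[
G_T(z)=T^{-\beta}\Phi(T^{n/2+1}z).
\]
Since $\beta=p(n/2+1)$, the map $G_T$ satisfies \eqref{symb} uniformly in $T$. For $t\ge0$,
let $f(t,x)=G_T(z(t,x))$.

\begin{lem}[The source]\label{source}
For large $T$, $f$ is supported in $\{t\le4T,\ |x|\le t+1\}$, and
$\|f\|_{L^1_tL^2_x}\lesssim T^{(n+1)/2-\beta}$. Moreover, $f=f_1+f_2$, where
\[
f_1=T^{-\beta}e^{it}\,h\Bigl(\frac xT,\ t-\frac{3|x|}{\sqrt8},\ \frac1T\Bigr),\qquad
\|f_2\|_{L^1}\lesssim T^{1-\beta}.
\]
The function $h(y,\tau,\sigma)$ is smooth, and is supported where $|y|$ is near $\sqrt8$ and
$\tau$ is near $0$. The function $g(y)=\int h(y,\tau,0)\,d\tau$ does not vanish on
$|y|=\sqrt8$.
\end{lem}

\begin{proof}
We have $|f|\lesssim T^{-\beta}$. The part of the support of $f$ with $t\le T^{1/(n+1)}$ has
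measure $O(T)$, and we include that part of $f$ in $f_2$.

Consider any other point of the support. There $|z_2|\gtrsim T^{-n/2-1}\ge t^{-(n+1)(n/2+1)}$.
By Lemma \ref{asym}, for any fixed $\epsilon>0$ and large $T$, the point satisfies
$e^r\le\rho^\epsilon$. For a fixed large $J$, the remainder in \eqref{exp} is $O(|z_2|/t)$.
Now write $\omega=\cosh r$ and $s=\cosh^2r-9$, and put
\[
D=\rho^{-n/2}B(r)\bigl(\omega\cos\vartheta+iP(\omega^2)\sin\vartheta\bigr).
\]
Then $|D|\ge\rho^{-n/2}B(r)$. After absorbing the remainder, we obtain
\[
z_k=D\bigl(s^k+O(e^{Cr}/\rho)\bigr),\qquad k=1,2,3 .
\]
We take $\epsilon<1/(2C)$, so that $e^{Cr}/\rho=o(1)$. The last inequality in \eqref{supp} now
forces $|s|\le1/(2C_1)$. The second gives $|s|\le C_1s^2+O(1/\rho)$, and hence $s=O(1/\rho)$.

Thus $\zeta$ is bounded and \eqref{near} applies. Considering $|z_2|$ and $z_1/z_2$, we find
that $(\rho/T,\zeta)$ is close to $(1,0)$. This region has $t\le4T$, and its time slices have
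measure $O(T^{n-1})$. This proves the first two assertions. In a slightly larger region of the
same kind we set
\[
f_1=T^{-\beta}e^{3i\vartheta}\,\Phi\bigl((T/\rho)^{n/2+1}Y(\zeta,1/\rho)\bigr),
\]
and we set $f_1=0$ elsewhere. By \eqref{near}, $f-f_1=O(T^{1-n-\beta})$ in this region, whose
measure is $O(T^n)$. This gives the bound on $f_2$.

Finally, let $y=x/T$ and $\tau=t-3|x|/\sqrt8$. The quantities $\rho/T$, $\zeta$ and $3\rho-t$
are smooth functions of $(y,\tau,1/T)$. At $1/T=0$ they equal $|y|/\sqrt8$, $-\sqrt8\,\tau$
and $8\tau$. So $f_1$ has the stated form. Moreover, $h(y,\tau,0)$ is a nonzero constant times
$e^{8i\tau}$ times a nonnegative function, which is positive at $|y|=\sqrt8$, $\tau=0$. If the
support of $\phi$ is small, then $|8\tau|\le1$ on the support of $h$, and so $g(y)\ne0$ for
$|y|=\sqrt8$.
\end{proof}

Let $v$ solve $(\Box+1)v=f$ with zero data, and put $t_1=50T$ and $t_2=T^{2-\eta}$.

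\begin{lem}[The wave at rest]\label{rest}
As $T\to\infty$, both $2iv$ and $2\pa_tv$ equal
\[
T^{-\beta}e^{it}\bigl(g(x/T)+o(1)\bigr),
\]
uniformly for $t_1\le t\le t_2$ and $|x|\le3T$.
\end{lem}

\begin{proof}
With $\hat f$ the space-time Fourier transform, we have for $t\ge4T$
\[
v=\sum_\pm(2\pi)^{-n}\int e^{\pm it\omega+ix\cdot\xi}\,
\frac{\hat f(\pm\omega,\xi)}{\pm2i\omega}\,d\xi .
\]
Split the integral smoothly into the regions $|\xi|\ge1/4$ and $|\xi|\le1/2$. If $(t',x')$
lies in the support of $f$, then $|x-x'|\le(t-t')/5$. In the first region the group speed is
at least $1/\sqrt{17}>1/5$. By nonstationary phase in $\xi$, that region contributes
$O(T^{-\infty})$. In the second region, stationary phase shows that $f_2$ contributes
$O(t^{-n/2}\|f_2\|_{L^1})=o(T^{-\beta})$.

It remains to treat $f_1$ for $|\xi|\le1/2$. With $\lambda=\pm\omega-1$,
\[
\hat f_1(\pm\omega,\xi)=T^{n-\beta}\iint
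e^{-iT(y\cdot\xi+3\lambda|y|/\sqrt8)}\,e^{-i\lambda\tau}h(y,\tau,1/T)\,d\tau\,dy .
\]
For the minus sign, the $y$-gradient of $y\cdot\xi+3\lambda|y|/\sqrt8$ has length at least
one, so this expression is $O(T^{-\infty})$. For the plus sign, $0\le\lambda\le|\xi|^2/2$ and
the gradient has length at least $|\xi|/2$. Hence
\[
|\hat f_1(\omega,\xi)|\lesssim T^{n-\beta}(1+T|\xi|)^{-n-1}.
\]
For $\xi=\xi'/T$ with $\xi'$ fixed, $T^{\beta-n}\hat f_1(\omega,\xi)\to\hat g(\xi')$, while
$t(\omega-1)\le T^{-\eta}|\xi'|^2\to0$. Dominated convergence gives the claim for $v$. The
proof for $\pa_tv$ is the same.
\end{proof}

Choose a ball $\mathcal B\subset\{|y|<3\}$ and $c_0>0$ such that $|g|\ge4c_0$ on $\mathcal B$.
Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ near $0$ and $\chi=1$ on $[c_0,\infty)$.
For $(v,w)\in\C^2$ set
\[
H_T(v,w)=2iV\chi\bigl(T^\beta|(v,w)|\bigr)\,w,\qquad V=T^{-2+2\eta}.
\]
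This map is globally Lipschitz, with constant $O(V)$. It satisfies \eqref{symb} with constants
$O(VT^{\beta(p-1)})$, which tend to zero by \eqref{eta}. Let $w$ be the global finite energy
solution of
\[
(\Box+1)w=f+H_T(v,w)
\]
with zero data.

\begin{lem}[Amplification]\label{amp}
For large $T$,
\[
\int_{t_2-1}^{t_2}\int_{|x|\le3T}|w|\,dx\,dt\gtrsim T^{n-\beta}\exp(T^\eta).
\]
\end{lem}

\begin{proof}
Let $\mathcal E[w]^2=\|\pa_tw\|_{L^2}^2+\|\nabla w\|_{L^2}^2+\|w\|_{L^2}^2$. Since
$|H_T(v,w)|\le2V|w|$, we have $\mathcal E[w]'\le V\mathcal E[w]+\|f\|_{L^2}$. By Lemma
\ref{source},
\begin{equation}\label{ew}
\mathcal E[w](t)\lesssim e^{Vt}T^{(n+1)/2-\beta},\qquad
\mathcal E[w-v](t_1)\lesssim VT^{(n+3)/2-\beta}=o(T^{n/2-\beta}).
\end{equation}
By Lemma \ref{rest}, $|v|\ge c_0T^{-\beta}$ on the cylinder $[t_1,t_2]\times T\mathcal B$.
Whatever the size of $w$, it therefore solves the linear equation
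\[
(\Box+1-2iV)w=0
\]
on this cylinder.

We test against an approximate solution of the same equation. Let $\mu=i+V+O(V^2)$ be the root
of $\mu^2+1=2iV$, and note that $V^2t_2\le1$. Choose $\varphi_0\in C_0^\infty(\mathcal B)$ with
$\int g\varphi_0\ne0$. Define
\[
a_0=\varphi_0(x/T),\qquad a_{j+1}=\frac1{2\mu}\int_0^t\Box a_j\,dt',\qquad
\varphi=e^{-\mu t}\sum_{j\le J}a_j .
\]
Each $a_j$ is supported in $x\in T\mathcal B$. By induction,
$|\pa_t^k\pa_x^\alpha a_j|\lesssim T^{-j\eta}t_2^{-k}T^{-|\alpha|}$ for $0\le t\le t_2$. Also,
\[
(\Box+1-2iV)\varphi=e^{-\mu t}\,\Box a_J .
\]

Consider $\Omega(t)=\int(\varphi\,\pa_tw-w\,\pa_t\varphi)\,dx$. On $[t_1,t_2]$ we have
$\Omega'=-e^{-\mu t}\int w\,\Box a_J\,dx$. The exponential factor cancels the one in
\eqref{ew}, so $|\Omega'|\lesssim T^{n+1/2-\beta-J\eta}$. Take $J\eta\ge3$. By Lemma
\ref{rest} and the second bound in \eqref{ew},
\[
\Omega(t)=\Omega(t_1)+o(T^{n-\beta})=T^{n-\beta}\Bigl(\int g\varphi_0+o(1)\Bigr),
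\qquad t_1\le t\le t_2 .
\]
Integrate this against a fixed bump function of $t-t_2$ supported in $(-1,0)$, and move the
time derivative off $w$. For these times, $|\varphi|+|\pa_t\varphi|\lesssim
e^{-Vt_2}=\exp(-T^\eta)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We first explain how to combine a sequence of symbols. For $j\ge1$ and any $m$, let
\[
\iota_j:\R^m\to\R^{2m},\qquad\iota_jz=(z\cos2^{-j},\,z\sin2^{-j}).
\]
The range of $\iota_j$ makes an angle of at least $2^{-j-1}$ with the range of every other
$\iota_k$. So there are functions $\gamma_j\in C^\infty(\R^{2m}\setminus0)$, homogeneous of
degree zero and with disjoint supports, such that $\gamma_j=1$ on the range of $\iota_j$ and
$|\iota_j^*Z|\ge|Z|/2$ on the support of $\gamma_j$. Given symbols $G^{(j)}$ of order $p$, put
\begin{equation}\label{glue}
\mathcal G(Z)=\sum_j\gamma_j(Z)\,\iota_jG^{(j)}(\iota_j^*Z).
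\end{equation}
Each term is a symbol of order $p$. If the constants in \eqref{symb} for $G^{(j)}$ with
$|\alpha|\le j$ are small enough, then those for the $j$-th term are at most $2^{-j}$. In that
case $\mathcal G$ is a symbol of order $p$, and $\mathcal G\circ\iota_j=\iota_j\circ G^{(j)}$.

We apply this to the two sequences
\[
G^{(j)}(z)=\delta_jG_{T_j}(jz),\qquad
H^{(j)}(v,w)=\delta_jH_{T_j}(v/\delta_j,w/\delta_j).
\]
The constants for $G^{(j)}$ are $O(\delta_jj^p)$, uniformly in $T_j$, and we fix $\delta_j>0$
so that they are as small as required. The constants for $H^{(j)}$, and its Lipschitz
constant, then tend to zero as $T_j\to\infty$. For $T_j$ large enough, \eqref{glue} thus
yields symbols $\mathcal G$ and $\mathcal H$ of order $p$, with $\mathcal H$ globally
Lipschitz. Consider the system
\[
\begin{aligned}
(\Box+1)\mathbf z&=0, &(\Box+1)\mathbf w&=\mathcal G(\mathbf z)+\mathcal H(\mathbf v,\mathbf w),\\
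(\Box+1)\mathbf v&=\mathcal G(\mathbf z),\qquad &(\Box+1)\mathbf y&=|\mathbf y|^p+|\mathbf w|^p,
\end{aligned}
\]
for $(\mathbf z,\mathbf v,\mathbf w,\mathbf y)\in\C^6\times\C^2\times\C^2\times\R=\R^{21}$. Its
nonlinearity is of power type $p$. As the $j$-th data we take those of $j^{-1}\iota_jz$ for
$\mathbf z$, and zero for the other components. These data tend to zero in $C_0^\infty$.

Suppose that there is a global finite energy solution with the $j$-th data. Since $\mathcal H$
is globally Lipschitz, solutions of the first three equations are unique. Hence
\[
\mathbf z=j^{-1}\iota_jz,\qquad\mathbf v=\delta_j\iota_jv,\qquad\mathbf w=\delta_j\iota_jw,
\]
where $v$ and $w$ are the functions above with $T=T_j$.

We apply the test function method (see \cite{MP}) to the last equation. Let $\theta\ge0$ be
any translate of a fixed bump function on $\R^{1+n}$ that is supported in $t>0$, and let
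$p'=p/(p-1)$. By Young's inequality,
\[
\int(|\mathbf y|^p+|\mathbf w|^p)\theta^{2p'}=\int\mathbf y\,(\Box+1)\theta^{2p'}
\le C\int|\mathbf y|\,\theta^{2p'-2}\le\int|\mathbf y|^p\theta^{2p'}+C',
\]
where $C'$ depends only on $n$ and $p$. So the integral of $|\mathbf w|$ over a unit cube in
$\{t\ge1\}$ is bounded by a constant. Lemma \ref{amp} then gives
$\delta_jT_j^{-\beta}\exp(T_j^\eta)\lesssim1$. This is false if $T_j$ was chosen large enough.
\end{proof}

\section{Pure powers: proof of Theorem \ref{thm3}}\label{s5}

In this section $F(u)=|u|^{p-1}u$ with $u$ real, so that $F(uu')=F(u)F(u')$. The hypotheses
give $p<2$ and $\beta<n$.

We first choose the free wave. Let $\tilde\psi$ be the radial solution of
$\mathcal A\tilde\psi=0$ near $r_*$ with $\tilde\psi(r_*)=0$ and $\tilde\psi'(r_*)=1$. With
$\omega=\cosh r$ and $s=\omega^2-9$, the quotient $\tilde\psi/(\omega sB)$ is a smooth function
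of $s$, positive at $s=0$. Let $q(s)$ be its cubic Taylor polynomial plus $Ms^4$, with $M$ so
large that $q>0$ on $\R$. We take
\[
u^\lin=\operatorname{Re}U_Q,\qquad Q=\omega s\,q(s).
\]
Then $\psi_0$ vanishes only at $r_*$, to first order, and $\psi_0-\tilde\psi=O(|r-r_*|^5)$. By
\eqref{rec}, $\psi_1$ and $\psi_2$ also vanish at $r_*$. Therefore
\[
\psi_0+\rho^{-1}\psi_1+\rho^{-2}\psi_2=\psi_0\Lambda,
\]
where $\Lambda$ is smooth, and $\Lambda-1$ and its derivatives are $O(e^{Cr}/\rho)$. Consider
the region $\rho\ge\rho_0$, $e^r\le2\rho^\epsilon$, with $\rho_0$ large and $\epsilon$ small.
There $\sigma=\rho+\arg\Lambda$ can replace $\rho$ as a coordinate, and
\begin{equation}\label{Fexp}
F(u^\lin)=\rho^{-np/2}F(\psi_0)\,|\Lambda|^p\,F\bigl(\cos(\sigma+\tfrac{\pi n}4)\bigr)
+O(\rho^{-np/2-3}).
\end{equation}

Next we choose a test function. Let $k\ge0$ be a nonzero radial function with
$\hat k\in C_0^\infty$. For large $R$, let $W=e^{-it\omega}[k(\cdot/R)]$. Let $\theta$ be
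smooth, with $\theta=1$ on $(-\infty,1]$ and $\theta=0$ on $[2,\infty)$. Then
$\theta(t/R^2)W=e^{-it}\Theta$, where for $t\ge0$ and every $m$
\begin{equation}\label{Theta}
|\pa_t^j\pa_x^\alpha\Theta|\lesssim R^{-2j-|\alpha|}(1+|x|/R)^{-m},\qquad
\Theta(0,x)=k(x/R).
\end{equation}
Since $W$ is a free wave, integration by parts shows that
\[
I=\iint_{t>0}F(u^\lin)\,e^{-it}\Theta\,dt\,dx
\quad\text{satisfies}\quad
|I|\lesssim R^{n-2}\int_{R^2}^{2R^2}\|v(t)\|_{L^\infty}\,dt .
\]
To prove \eqref{low} with $S=R^2$, it thus suffices to show that $|I|\gtrsim R^{n-\beta}$.

By Lemma \ref{asym}, inserting a smooth cutoff to the region of \eqref{Fexp} changes $I$ by
$O(1)$. For dyadic $T$, the error term in \eqref{Fexp} contributes
$O(T^{-2-np/2+C\epsilon}\min(T,R)^n)$ from the set $\rho\sim T$. Since $p<2$ and $\beta<n$,
the sum over $T$ is $o(R^{n-\beta})$ for small $\epsilon$. We split the main term with a fixed
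cutoff in $r$, equal to one near $r_*$, and integrate first over $\Hy^n$ with $\sigma$ fixed.

Away from $r_*$, the function $F(\psi_0)$ is smooth, and by \eqref{b} it decreases rapidly with
all its derivatives. In the coordinates $y=x/\rho$, the inner integral has the form
$\sigma^{n-np/2}\int e^{-i\sigma\sqrt{1+|y|^2}}A(\sigma,y)\,dy$. Since $\sigma\lesssim R^2$,
\eqref{Theta} gives
\[
|\pa_y^\alpha A|\lesssim(|y|+\sigma^{-1/2})^{-|\alpha|}(1+|y|)^{-m}.
\]
Integrating by parts in $|y|\ge\sigma^{-1/2}$, we see that the $y$-integral is
$O(\sigma^{-n/2})$. This part of $I$ is therefore bounded by
$C\int_1^\infty\sigma^{-n(p-1)/2}d\sigma<\infty$.

Near $r_*$, the inner integral has the form
\[
\sigma^{n-np/2}\int e^{-i\sigma\cosh r}F(r-r_*)A(\sigma,r)\,dr .
\]
Here $A$ is compactly supported in $r$, its $r$-derivatives are $O((1+\sigma/R)^{-m})$, and
\[
A(\sigma,r_*)=c\,k(\sqrt8\,\sigma/R)
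+O\bigl((\sigma^{-1}+\sigma R^{-2})(1+\sigma/R)^{-m}\bigr),\qquad c\ne0.
\]
At a frequency $\lambda>0$, the Fourier transform of $F$ is a constant multiple of
$\lambda^{-p-1}$, and the constant is nonzero because $p$ is not an odd integer. Taking
$\cosh r$ as the variable of integration, we find that the $r$-integral equals
\[
c'e^{-3i\sigma}\sigma^{-p-1}A(\sigma,r_*)+O\bigl(\sigma^{-p-2}(1+\sigma/R)^{-m}\bigr),
\qquad c'\ne0.
\]
Altogether,
\[
I=cc'\int_0^\infty F\bigl(\cos(\sigma+\tfrac{\pi n}4)\bigr)e^{-3i\sigma}\,
\sigma^{n-1-\beta}k(\sqrt8\,\sigma/R)\,d\sigma+o(R^{n-\beta}).
\]
The third Fourier coefficient of $F(\cos\sigma)$ is $(p-1)/(p+3)$ times the first, which is
positive. So the periodic factor in the last integral has nonzero mean. After rescaling
$\sigma$ by $R$, the Riemann--Lebesgue lemma shows that $R^{\beta-n}I$ has a nonzero limit.
This proves \eqref{low}.

Finally, let $u_\ep$ solve $(\Box+1)u_\ep=\pm F(u_\ep)$ with the data of $\ep u^\lin$, and
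suppose that \eqref{dec2} holds with a fixed constant as $\ep\to0$. Then
$F(u_\ep/\ep)\to F(u^\lin)$ uniformly, so $\pm\ep^{-p}(u_\ep-\ep u^\lin)\to v$ in the sense of
distributions. It follows that $\|v(t)\|_{L^\infty}\lesssim t^{-n/2}$. Since $\beta<n$, this
contradicts \eqref{low}, and the proof of Theorem \ref{thm3} is complete.

\medskip
\noindent{\bf Remark.} Two questions remain open for $n\ge5$. The first is the exact threshold
for global existence among nonlinearities of power type; Theorem \ref{thm2} shows only that it
is at least $p_n$. The second is whether small solutions of the scalar defocusing equation
still scatter in the energy space when $1+2/n<p<p_n$. The waves at rest carry little energy,
so this is not excluded, but a proof would have to allow them to evolve nonlinearly.

\section{Appendix}

We include a proof of the dispersive estimate used in Lemma \ref{linest}. Estimates of this
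kind go back to Marshall, Strauss and Wainger \cite{MSW}.

\begin{lem}\label{disp}
For $n=4$ and $t\ge1$, we have
$\|\omega^{-3}e^{\pm it\omega}\phi\|_{L^\infty}\lesssim t^{-2}\|\phi\|_{L^1}$.
\end{lem}

\begin{proof}
By conjugation, it suffices to bound $\int e^{i(t\omega+x\cdot\xi)}\omega^{-3}d\xi$. A smooth
cutoff to $|\xi|\le4$ gives $O(t^{-2})$ by stationary phase. The remaining part, supported in
$|\xi|\ge2$, is $O(t^{-\infty})$ when $|x|\le t/2$, by nonstationary phase.

For $|x|\ge t/2$, we decompose dyadically and use polar coordinates. This gives terms
\[
|x|^{-3/2}\int e^{i(t\omega(k)\pm|x|k)}a_\lambda(k)\,dk,
\]
where $a_\lambda$ is supported in $k\sim\lambda$ and
$|a_\lambda|+\lambda|a_\lambda'|\lesssim\lambda^{-3/2}$. Each integral is $O(\lambda^{-1/2})$,
so those with $\lambda\ge t$ sum to $O(t^{-1/2})$. The second derivative of the phase is
comparable to $t\lambda^{-3}$, so by van der Corput's lemma each integral is also
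$O(t^{-1/2})$. The first derivative is monotone. Since $1-\omega'(k)\sim k^{-2}$, its absolute
value is $\gtrsim t\lambda^{-2}$ on the support of $a_\lambda$ for all but $O(1)$ values of
$\lambda$. Apart from those values, the integral is $O(\lambda^{1/2}/t)$, and the sum over
$\lambda\le t$ is again $O(t^{-1/2})$.
\end{proof}

\end{document}
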